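# The exact range of degrees of freedom in the Gaussian correlation inequality for multivariate gamma distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

Royen proved the Gaussian correlation inequality in a form that covers all multivariate gamma distributions with an integer degree of freedom $\nu=2\alpha$. All known extensions to non-integer $\nu$ restrict either the dimension or the correlation matrix. It is shown here that such restrictions are unavoidable: the inequality holds in all dimensions if and only if $\nu$ is an integer. For every other $\nu>0$ the analytically continued distribution function assumes all real values. For correlation matrices with $d$ common factors and an infinitely divisible residual the exact bounds are found. A non-integer $\nu$ always yields a distribution if and only if $\nu>d$, and always yields Šidák's inequality if and only if $\nu>d-2$. Moreover, every existing multivariate gamma distribution satisfies Šidák's inequality, and also the correlation inequality if one of the two blocks has at most two components.

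***Keywords and phrases***: Gaussian correlation inequality, Šidák's inequality, multivariate gamma distribution, permanental vectors, Riesz distribution, factorial correlation matrices

2020 Mathematics Subject Classification: 60E15, 62H10

## 1. Introduction and Notation

**Some special notations**: $|A|$ is the determinant of $A$, $A^t$ its transpose, $A_M$ the principal submatrix with indices in $M$, and $\operatorname{etr}A=\exp(\operatorname{tr}A)$. We write $S\succ0$ ($S\succeq0$) for a positive (semi-)definite matrix, $e$ for a column of ones, $T=\operatorname{diag}(t_1,\dots,t_n)$ and $(-\partial)_M=\prod_{j\in M}(-\partial/\partial y_j)$. The gamma density with shape $\alpha$ is $g_\alpha$, and $G_\alpha$ is its distribution function. "Lt" stands for Laplace transform.

The $\Gamma_n(\alpha,\Sigma)$-distribution of Krishnamoorthy and Parthasarathy [7] is defined by the Lt
$$|I+\Sigma T|^{-\alpha},\qquad \Sigma\succeq0. \tag{1.1}$$
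The value $\alpha>0$ is *admissible* for $\Sigma$ if (1.1) is the Lt of a probability distribution. This is always so for $2\alpha\in\mathbb N$. We call $\Sigma$ *infinitely divisible* if all $\alpha>0$ are admissible; see [1], [6] for criteria.

For $\Sigma\succ0$ and every $\alpha>0$, (1.1) is the Lt of a finite signed measure of total mass 1 on $[0,\infty)^n$. This measure has a density, being an absolutely convergent series of products of gamma distributions ([11], (1.7) and (1.8)). Its continuous distribution function is denoted by $G_\alpha(x;\Sigma)$. By scaling, $\Sigma$ can be replaced by its correlation matrix $R$.

Let $R$ be non-singular with diagonal blocks $R_{11},R_{22}$ of orders $n_1,n_2$, and let $x=(x',x'')\in(0,\infty)^n$ be partitioned accordingly. We consider the inequalities
$$G_\alpha(x;R)\ge G_\alpha(x';R_{11})\,G_\alpha(x'';R_{22}), \tag{1.2}$$
$$G_\alpha(x;R)\ge\prod_{j=1}^nG_\alpha(x_j). \tag{1.3}$$
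For $2\alpha=1$ they are the Gaussian correlation inequality and Šidák's inequality [15]. Royen proved them for $2\alpha\in\mathbb N$ and $2\alpha>n-2$ in [10], and for $2\alpha>[(n-1)/2]$ in [12]. The first aim of [11] is their extension to smaller non-integer values, and results for infinitely divisible and factorial matrices are given there. In the infinitely divisible case (1.2) also follows from the association of non-negative infinitely divisible vectors [9].

It is known that for $2\alpha\notin\mathbb N$ some $R$ is inadmissible. This was shown by Brändén [3], using the results of Scott and Sokal [14] on Gindikin's theorem. It does not decide the fate of (1.2) and (1.3). These concern the distribution function and not the density, and Royen's argument needs only the admissibility of $\alpha+1$. Thus the inequalities can survive when the density has negative values, and they might have held for all $\alpha>0$.

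Theorem 1 in section 2 shows that they fail for every non-integer $2\alpha$. Theorem 2 in section 3 gives positive results, in particular (1.3) for every admissible $\alpha$. Theorem 3 in section 4 combines both into exact bounds, which show that the two degrees of freedom gained by Royen's argument are the most that can be gained.

The following device allows us to use singular matrices. For a Schwartz function $u(y)=\int\tilde u(\xi)e^{-i\xi^ty}d\xi$ on $\mathbb R^n$ put
$$\langle u\rangle_{\alpha,\Sigma}=\int\tilde u(\xi)\,|I+i\Sigma\operatorname{diag}(\xi)|^{-\alpha}d\xi . \tag{1.4}$$
All powers are the branches that are continuous in $\xi$ and equal to 1 at $\xi=0$. The determinant has modulus at least 1, so (1.4) is continuous in $\Sigma\succeq0$. For admissible $\alpha$ it is the expectation of $u$.

A *test function* is a real Schwartz function which on $[0,\infty)^n$ has the form
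$$u(y)=\int 1\{y\le x\}\,w(x)\,dx,$$
where $w$ is a smooth probability density with compact support in $(0,\infty)^n$. Every such $w$ yields a test function, and tensor products of test functions are test functions. On the orthant we have $0\le u\le1$, $u(0)=1$ and $(-\partial)_Mu\ge0$ for all $M$. Furthermore,
$$\langle u\rangle_{\alpha,\Sigma}=\int G_\alpha(x;\Sigma)\,w(x)\,dx\qquad(\Sigma\succ0). \tag{1.5}$$

## 2. Failure of the correlation inequality for non-integer degrees of freedom

**Theorem 1.** For $\alpha>0$ the following statements are equivalent, where (b)–(d) refer to all $n$, all non-singular correlation matrices $R$, all partitions and all $x$.

(a) $2\alpha\in\mathbb N$.

(b) The inequality (1.2) holds.

(c) The inequality (1.3) holds.

(d) $G_\alpha(x;R)\ge0$.

More precisely, let $2\alpha\notin\mathbb N$ and $d=\lceil2\alpha\rceil+2$. Consider the correlation matrices $R=C+AA^t$, where $A$ has $d$ columns and $C$ is a direct sum of matrices $D+cc^t$ with diagonal $D\succ0$ and a column $c$. On this class $G_\alpha(x;R)$ assumes every real value, and (1.2) fails for some partition with $C_{12}=O$.

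**Remarks.** The variables are arranged in groups, and each group has a factor of its own. Given the Gram matrix $S$ of the $d$ common factors, a group contributes a function $F(S)$, which would be a conditional probability if the distribution existed. We show that $0\le F\le1$ on the singular matrices, while $F(I)<-1$ is possible. A high power of $F$, produced by many copies of the group, then concentrates the whole integral near one non-singular matrix, where the sign can be prescribed.

The functional $L$ below is the Riesz distribution [5], multiplied by $\operatorname{etr}(-S)$. Formula (2.6) continues the usual representation of non-central gamma distributions to a negative residual degree of freedom. Its positive range was recently used in [13]. A similar shift of the dimension for intersections of balls occurs in [2].

The proof needs some preparation. Let $\partial$ be the $(d\times d)$-matrix of the operators $\frac12(1+\delta_{ij})\partial/\partial s_{ij}$. For $2\alpha+2>d-1$ define
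$$L(\Phi)=\frac1{\Gamma_d(\alpha+1)}\int_{S\succ0}|S|^{\gamma}\operatorname{etr}(-S)\,\big[\det(I-\partial)\Phi\big](S)\,dS,\qquad\gamma=\alpha-\frac{d-1}2,$$
with the multivariate gamma function $\Gamma_d$. The weight in this integral is a Wishart density. Hence $|L(\Phi)|$ is at most a constant times the supremum of the derivatives of $\Phi$ of orders $0,\dots,d$ on the cone. Since $\det(I-\partial)\operatorname{etr}(-HS)=|I+H|\operatorname{etr}(-HS)$,
$$L(\operatorname{etr}(-HS))=|I+H|^{-\alpha} \tag{2.1}$$
for complex symmetric $H$ with $\operatorname{Re}H\succeq0$.

Cayley's identity for symmetric matrices states that $\det(\partial)|S|^\gamma=\prod_{l=0}^{d-1}(\gamma+\frac l2)\,|S|^{\gamma-1}$, see [4]. If $\Phi$ is smooth with compact support in the open cone, integration by parts therefore gives
$$L(\Phi)=\frac{\prod_{l=0}^{d-1}(\gamma+l/2)}{\Gamma_d(\alpha+1)}\int\Phi(S)\,|S|^{\gamma-1}\operatorname{etr}(-S)\,dS. \tag{2.2}$$

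For the rest of this section let
$$k-1<2\alpha<k,\quad k\in\mathbb N,\qquad d=k+2.$$
Then $2\alpha+2>d-1$ and $-1<\gamma<-\frac12$. Exactly two factors of the product in (2.2) are negative, so the constant in (2.2) is positive.

A *group* consists of finitely many vectors $b_j\in\mathbb R^d$, forming the rows of a matrix $B$, and a test function $u$ with one variable for each $b_j$. With $t_j=i\xi_j$ and $\sigma=\sum t_j$ put
$$H=\sum_jt_jb_jb_j^t-\frac{(\sum t_jb_j)(\sum t_jb_j)^t}{1+\sigma},\qquad F(S)=\int\tilde u(\xi)(1+\sigma)^{-\alpha}\operatorname{etr}(-SH)\,d\xi. \tag{2.3}$$
Here $\operatorname{Re}H=vv^t/|1+\sigma|^2\succeq0$ with $v=\sum\xi_jb_j$, and $H$ grows at most polynomially in $\xi$. Thus $F$ is a real smooth function on the closed cone $S\succeq0$, and $F$ and each of its derivatives are bounded there.

Take several groups $(B_g,u_g)$, stack the $B_g$ to a matrix $A$, and for some $V\succeq0$ let
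$$\Sigma=\bigoplus_g ee^t+A(I+V)^{-1}A^t. \tag{2.4}$$
From $T(I+ee^tT)^{-1}=T-Tee^tT/(1+\sigma)$ we get
$$|I+\Sigma T|=|I+V|^{-1}\,\Big|I+V+\sum_gH_g\Big|\,\prod_g(1+\sigma_g).$$
Now (1.4), (2.1) and Fubini's theorem give
$$\Big\langle\bigotimes_gu_g\Big\rangle_{\alpha,\Sigma}=|I+V|^\alpha\,L\Big(\operatorname{etr}(-VS)\prod_gF_g(S)\Big). \tag{2.5}$$

We also need a real form of $F$. Write $S=KK^t$, where $K$ has $r$ columns, and put
$$m_j=K^tb_j,\qquad y_j(z)=\|z-m_j\|^2,\qquad\varphi(z)=\pi^{-r/2}e^{-\|z\|^2}\qquad(z\in\mathbb R^r).$$
Completing the square gives $\int\varphi(z)\exp(-\sum t_jy_j(z))\,dz=(1+\sigma)^{-r/2}\operatorname{etr}(-SH)$. If $l\ge0$ is an integer with $a=\alpha-r/2+l>0$, then
$$(1+\sigma)^{r/2-\alpha}=\int_0^\infty g_a(h)(1-\partial_h)^le^{-\sigma h}\,dh .$$
Hence
$$F(S)=\int_{\mathbb R^r}\int_0^\infty\varphi(z)\,g_a(h)\,(1-\partial_h)^l\,u(y(z)+he)\,dh\,dz. \tag{2.6}$$
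This identity holds for every Schwartz function $u$ and every $\alpha>0$ with $a>0$.

**Lemma 1.** For every group, $0<F(0)\le1$, and $0\le F(S)\le F(0)$ for all singular $S\succeq0$.

**Proof.** We have $F(0)=\int_0^\infty g_\alpha(h)u(he)\,dh\in(0,1]$. For a singular $S$ choose $r=d-1$ and $l=1$, so that $a=(2\alpha-k+1)/2>0$. Since $u$ is non-negative and non-increasing on the orthant, (2.6) gives $F(S)\ge0$.

For the upper bound we use
$$(1+\sigma)\operatorname{tr}(SH)=\sum_jt_j\|m_j\|^2+\sum_{i<j}t_it_j\|m_i-m_j\|^2 .$$
It shows that $-\frac{d}{d\lambda}F(\lambda S)$ is the function (2.3) at $\lambda S$, with $\alpha$ replaced by $\alpha+1$ and $u$ replaced by
$$u_1=\sum_j\|m_j\|^2(-\partial_j)u+\sum_{i<j}\|m_i-m_j\|^2\partial_i\partial_ju .$$
On the orthant $u_1\ge0$. Formula (2.6) applies with $\alpha+1$, $r=d-1$ and $l=0$, and shows that this function is non-negative. Hence $F(S)\le F(0)$. □

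**Lemma 2.** There is a group with $F(I)<-1$.

**Proof.** Take $b_0=0$ and unit vectors $b_1,\dots,b_q$. Put $c_0=1$ and $c_1=\dots=c_q=4$. Let $\chi$ be a smooth probability density with compact support in $(0,s_0)$, where $s_0<1$, and let $\bar\chi(y)=\int_y^\infty\chi(s)\,ds$.

Let $w$ be the density of the vector $(c_j+s+\delta\eta_j)_{j=0,\dots,q}$, where $\delta>0$, the variables $s,\eta_0,\dots,\eta_q$ are independent, $s$ has the density $\chi$, and the $\eta_j$ have a smooth density with compact support in $(0,1)$. The corresponding test function satisfies
$$u(y+he)=E\,\bar\chi\Big(h+\max_j(y_j-c_j-\delta\eta_j)\Big).$$

Apply (2.6) with $K=I$, $r=d$ and $l=2$. Then
$$a=(2\alpha-k+2)/2\in(\tfrac12,1).$$
Let $\delta\to0$ while $b_1,\dots,b_q$ become dense in the unit sphere. For each $z$ the maximum above, taken at $y=y(z)$, tends to
$$Y(z)=\max\{\|z\|^2-1,\ (\|z\|+1)^2-4\}.$$
The derivatives with respect to $h$ act only on $\bar\chi$, and $(1-\partial_h)^2\bar\chi=\bar\chi+2\chi-\chi'$ is bounded and continuous. By dominated convergence $F(I)$ tends to
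$$F_\infty=\int(\bar\chi+2\chi-\chi')(s)\,(f*g_a)(s)\,ds,$$
where $f$ is the density of $Y(z)$ under $\varphi$.

Under $\varphi$ the variable $\|z\|^2$ has the density $g_{d/2}$. The two expressions in $Y$ cross at $\|z\|=1$, where $Y=0$. Therefore $f(y)=0$ for $y\le-1$, and
$$f(y)=g_{d/2}(y+1)\quad(-1<y<0),\qquad f(y)=\frac{\rho}{\rho+1}\,g_{d/2}(\rho^2),\quad\rho=\sqrt{y+4}-1\quad(y>0).$$
As $d\ge3$, the function $f$ is bounded and continuous, except for a downward jump of size $J=\frac12g_{d/2}(1)$ at $0$. Its distributional derivative is $f_1-J\delta_0$, where $f_1$ is integrable on $(-1,-\frac12)$ and bounded on $(-\frac12,\infty)$.

Since $a<1$, the density $g_a$ is decreasing. So for $0<s<1$,
$$|(f_1*g_a)(s)|\le\sup_{y>-1/2}|f_1(y)|+g_a(\tfrac12)\int_{-1}^{-1/2}|f_1(y)|\,dy=:\kappa .$$
Integrating the term with $\chi'$ by parts, we obtain
$$F_\infty\le1+2\sup f+\kappa-J\int\chi(s)g_a(s)\,ds\le1+2\sup f+\kappa-Jg_a(s_0).$$
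The right side tends to $-\infty$ as $s_0\to0$, because $a<1$. Fix $s_0$ with $F_\infty<-1$. A sufficiently dense finite set of unit vectors and a sufficiently small $\delta$ then give $F(I)<-1$. □

**Proof of theorem 1.** The implication (a) ⇒ (b) is Royen's theorem [10], (b) ⇒ (c) follows by induction, and (c) ⇒ (d) is obvious. It remains to prove the last assertions of the theorem, which include (d) ⇒ (a).

Take the group $(B,u)$ from lemma 2. For $V\succ0$ let
$$\Psi(S)=F(S)^2\operatorname{etr}(-VS).$$
This function is non-negative and tends to 0 at infinity. By lemma 1 it is at most 1 on the boundary of the cone. For all sufficiently small $V$ we have $\Psi(I)>1$.

The function $V\mapsto\log\max_S\Psi(S)$ is finite and is a supremum of affine functions, so it is convex and differentiable almost everywhere. At a point of differentiability every maximizer $S$ equals the negative gradient. We can therefore fix $V$ so that $\Psi$ has a unique maximizer $S_0$ and $\Psi(S_0)>1$. Then $S_0\succ0$.

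The group $(BS_0^{-1/2},u)$ has the function $F_*(S)=F(S_0^{-1/2}SS_0^{-1/2})$, and $F_*(S_0)=F(I)<0$. We claim that
$$L(\Psi^p)\to+\infty,\qquad L(\Psi^pF_*)\to-\infty\qquad(p\to\infty). \tag{2.7}$$
Choose a smooth function $\eta$ with $0\le\eta\le1$ and $\eta=1$ near $S_0$, supported in a compact subset of the open cone on which $F_*<0$. Since the maximizer is unique, there are numbers $1<\mu_2<\mu_1<\Psi(S_0)$ with $\Psi\le\mu_2$ on the support of $1-\eta$.

All derivatives of $\Psi$ and $F_*$ are bounded, and $L$ involves at most $d$ derivatives. Hence $L((1-\eta)\Psi^p)$ and $L((1-\eta)\Psi^pF_*)$ are $O(p^d\mu_2^p)$. On the other hand, $\Psi\ge\mu_1$ near $S_0$, and the constant in (2.2) is positive. So for some $c>0$ and all $p$,
$$L(\eta\Psi^p)\ge c\mu_1^p,\qquad L(\eta\Psi^pF_*)\le-c\mu_1^p .$$
This proves (2.7).

Now form the matrix $\Sigma$ in (2.4) with $pV$ in place of $V$. Let its first block consist of $2p$ copies of the group $(B,u)$, and its second block of the single group $(BS_0^{-1/2},u)$. Put $U=u^{\otimes2p}$. By (2.5) and (2.7),
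$$\langle U\rangle_{\alpha,\Sigma_{11}}=|I+pV|^\alpha L(\Psi^p)\to+\infty,\qquad\langle U\otimes u\rangle_{\alpha,\Sigma}=|I+pV|^\alpha L(\Psi^pF_*)\to-\infty .$$
Moreover $\Sigma_{22}\to ee^t$, and hence $\langle u\rangle_{\alpha,\Sigma_{22}}\to F(0)>0$.

Given any $N>0$, we can thus choose $p$ with
$$\langle U\otimes u\rangle_{\alpha,\Sigma}<-N,\qquad\langle U\rangle_{\alpha,\Sigma_{11}}>N,\qquad\langle u\rangle_{\alpha,\Sigma_{22}}>0 . \tag{2.8}$$
By continuity, (2.8) remains true for $\Sigma+\varepsilon I$ with a small $\varepsilon>0$. The correlation matrix $R$ of $\Sigma+\varepsilon I$ has the form stated in the theorem, with $C_{12}=O$, and so has $R_{11}$.

If (1.2) held for this $R$ and all $x$, integration by means of (1.5) would give $\langle U\otimes u\rangle\ge\langle U\rangle\langle u\rangle$, contradicting (2.8). Also by (1.5), $G_\alpha(\cdot\,;R)$ has a value below $-N$, and $G_\alpha(\cdot\,;R_{11})$ has a value above $N$. Along each ray $\lambda x$, $0<\lambda<\infty$, these functions are continuous, with limits 0 and 1 at the two ends. Since $N$ is arbitrary, every real value is attained. □

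## 3. Some inequalities for all admissible degrees of freedom

Let $R_\tau$, $0\le\tau\le1$, be obtained from $R$ by multiplying $R_{12}$ and $R_{21}$ by $\tau$.

**Theorem 2.** Let $R$ be a non-singular correlation matrix and $\alpha>0$. Then $G_\alpha(x;R_\tau)$ is non-decreasing in $\tau$, and (1.2) holds, under each of the following conditions.

(a) $\alpha+1$ is admissible for $R$, and $n_2=1$.

(b) $\alpha$ is admissible for $R$, and $n_2\le2$.

(c) $R=D+AA^t$ with a diagonal $D\succ0$ and a real $(n\times m)$-matrix $A$, and $2\alpha>m-3$.

Furthermore, (1.3) holds whenever $\alpha+1$ is admissible for $R$. In particular, every existing $\Gamma_n(\alpha,R)$-distribution has positively lower orthant dependent components.

**Remarks.** Theorem 2 of [11] gives monotonicity for $n_2=1$ and infinitely divisible $R$. Theorem 3 of [11] treats case (c), with a bound that also depends on the number of factors of $R_{22}$. Lemma 3 below is Royen's argument from [10] and [11], repeated for completeness. Lemma 4 is a variant of the mixture representations in [11] and [12].

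**Lemma 3.** If $\alpha+1$ is admissible for all $R_\tau$, $0<\tau<1$, then $G_\alpha(x;R_\tau)$ is non-decreasing in $\tau$, and (1.2) holds.

**Proof.** We have $|I+R_\tau T|=1+\sum_{M\ne\varnothing}|R_{\tau,M}||T_M|$. Each minor equals $|R_{0,M}|\prod_i(1-\tau^2\lambda_i)$ with squared canonical correlations $\lambda_i\in[0,1)$. Thus $c_M(\tau)=-\alpha\frac{\partial}{\partial\tau}|R_{\tau,M}|\ge0$. For every test function, (1.4) gives
$$\frac{\partial}{\partial\tau}\langle u\rangle_{\alpha,R_\tau}=\sum_Mc_M(\tau)\,\langle(-\partial)_Mu\rangle_{\alpha+1,R_\tau}\ge0 .$$
Let $w$ in (1.5) concentrate at $x$, and note that $G_\alpha(x;R_0)$ is the right side of (1.2). □

For $2\beta>d-1$, $\kappa>0$ and any $(d\times d)$-matrix $\Delta\succeq0$, there is a non-central Wishart distribution on the cone with the Lt
$$|I+\kappa H|^{-\beta}\operatorname{etr}\big(-\Delta H(I+\kappa H)^{-1}\big), \tag{3.1}$$
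see [8]. We call a matrix $C\succeq0$ *suitable* for $(\beta,d)$ if $C$ is diagonal, or if $\beta-d/2$ is positive and admissible for $C$.

**Lemma 4.** Let $2\beta>d-1$, and let $A,A_1,A_2$ be real matrices with $d$ columns.

(i) If $C$ is suitable, then $\beta$ is admissible for $C+AA^t$.

(ii) If $R_{ii}=C_i+A_iA_i^t$ with suitable $C_1,C_2$, and $R_{12}=A_1A_2^t$, then $\beta$ is admissible for all $R_\tau$, $0<\tau<1$.

**Proof.** Put $H=A^tT(I+CT)^{-1}A$. For every $S\succeq0$,
$$|I+CT|^{-\beta}\operatorname{etr}(-SH) \tag{3.2}$$
is the Lt of a probability distribution. For diagonal $C$ it is a product of non-central gamma distributions or point masses. In the other case, take $d$ independent normal vectors with covariance matrix $C/2$, whose means are the columns of $AS^{1/2}$. Add their componentwise squares to an independent $\Gamma_n(\beta-d/2,C)$-vector. The sum has the Lt (3.2).

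Averaging (3.2) over a Wishart matrix $S$ with the Lt $|I+H|^{-\beta}$ gives $|I+(C+AA^t)T|^{-\beta}$. This proves (i).

For (ii) let $S_1$ be this Wishart matrix. Given $S_1$, let $S_2$ have the Lt (3.1) with $\kappa=1-\tau^2$ and $\Delta=\tau^2S_1$. Then
$$E\operatorname{etr}(-S_1H_1-S_2H_2)=|(I+H_1)(I+\kappa H_2)+\tau^2H_2|^{-\beta}=\begin{vmatrix}I+H_1&\tau H_2\\ \tau H_1&I+H_2\end{vmatrix}^{-\beta}.$$
With $H_i=A_i^tT_i(I+C_iT_i)^{-1}A_i$, the last determinant equals $|I+R_\tau T|/(|I+C_1T_1||I+C_2T_2|)$. Hence $|I+R_\tau T|^{-\beta}$ is a mixture of products of two transforms (3.2). □

**Proof of theorem 2.** In each case we verify the hypothesis of lemma 3 for $\beta=\alpha+1$. Note that $\alpha+1$ is admissible whenever $\alpha$ is, by convolution with the $\Gamma_n(1,R)$-distribution.

(a) With $\kappa=1-\tau^2$, a Schur complement gives
$$|I+R_\tau T|=(1+\kappa t_n)\,\Big|I+R\operatorname{diag}\Big(t_1,\dots,t_{n-1},\frac{\tau^2t_n}{1+\kappa t_n}\Big)\Big| .$$
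Let $X$ be a $\Gamma_n(\beta,R)$-vector. Replace $X_n$ by a non-central gamma variable with the conditional Lt $(1+\kappa t)^{-\beta}\exp(-\tau^2X_nt/(1+\kappa t))$. The new vector has the Lt $|I+R_\tau T|^{-\beta}$. This proves (a). Admissibility passes to principal submatrices, so (1.3) follows by induction.

(b) By (a) we may assume $n_2=2$. For fixed $T_2$, the function
$$\frac{|I+RT|^{-\alpha}}{|I+R_{22}T_2|^{-\alpha}}=\big|I+\big(R_{11}-R_{12}T_2(I+R_{22}T_2)^{-1}R_{21}\big)T_1\big|^{-\alpha}$$
is the Lt in $T_1$ of an exponentially tilted marginal distribution. Let $T_2=tI$ with $t\to\infty$. By the continuity theorem, $\alpha$ is admissible for $C_1=R_{11}-R_{12}R_{22}^{-1}R_{21}$. Now apply lemma 4(ii) with $d=2$, $A_1=R_{12}R_{22}^{-1/2}$, $A_2=R_{22}^{1/2}$ and $C_2=O$.

(c) Apply lemma 4(ii) with $d=m$ and the diagonal blocks of $D$. □

## 4. The exact bounds for correlation matrices with $d$ common factors

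For $d\in\mathbb N$ let $\mathcal C_d$ be the class of the correlation matrices of all orders which have a representation
$$R=C+AA^t,$$
with an infinitely divisible $C\succ0$ and a real matrix $A$ with $d$ columns. By lemma 4(i), every matrix $D+cc^t$ with diagonal $D\succ0$ is infinitely divisible. So $\mathcal C_d$ contains all models with $d$ general factors and any number of disjoint group factors.

**Theorem 3.** Let $\alpha>0$ and $d\in\mathbb N$.

(i) $\alpha$ is admissible for all $R\in\mathcal C_d$ if and only if $2\alpha\in\mathbb N$ or $2\alpha>d$.

(ii) The inequality (1.3) holds for all $R\in\mathcal C_d$ if and only if $2\alpha\in\mathbb N$ or $2\alpha>d-2$.

(iii) The inequality (1.2) holds for all $R\in\mathcal C_d$ and all partitions with $C_{12}=O$ if and only if $2\alpha\in\mathbb N$ or $2\alpha>d-2$.

**Proof.** Integer values of $2\alpha$ are covered by [10]. Let $k-1<2\alpha<k$ with $k\in\mathbb N$.

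If $2\alpha>d$, then $\alpha$ is admissible by lemma 4(i). If $2\alpha>d-2$, the same applies to $\alpha+1$, and theorem 2 gives (1.3). In this case $C_{11}$ and $C_{22}$ are suitable for $(\alpha+1,d)$. So lemmas 4(ii) and 3 give (1.2) for partitions with $C_{12}=O$.

If $2\alpha<d-2$, then $k+2\le d$. The counterexamples of theorem 1 belong to $\mathcal C_d$ after adding zero columns to $A$. They violate (1.2) and (1.3).

The necessity in (i) is the argument of [3] and [14]. Let $2\alpha<d$, so that $k\le d$. Choose a matrix $B$ with rows $b_j\in\mathbb R^{k+1}$ such that the $b_jb_j^t$ form a basis of the symmetric matrices. Moving one column of $B$ into $C$ shows that the correlation matrix of $\varepsilon I+BB^t$ belongs to $\mathcal C_d$.

If $\alpha$ were admissible for all $\varepsilon>0$, there would be a $\Gamma_n(\alpha,BB^t)$-vector $X$. Define a random symmetric matrix $S$ by $b_j^tSb_j=X_j$. Then $E\operatorname{etr}(-iHS)=|I+iH|^{-\alpha}$ for all real symmetric $H$. Use the functional $L$ of section 2 in dimension $k+1$. By (2.1) and Fourier inversion, $E\,\Phi(S)=L(\Phi)$ for smooth $\Phi$ with compact support. Now $\gamma=\alpha-k/2\in(-\frac12,0)$, so the constant in (2.2) is negative. A non-zero $\Phi\ge0$ supported in the open cone gives a contradiction. □

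**Remarks.** For a non-integer $2\alpha$ the class $\mathcal C_d$ thus has three ranges. Above $d$ all the distributions exist. Between $d-2$ and $d$ some of them do not exist, but the inequalities in theorem 3 remain true. Below $d-2$ even $G_\alpha\ge0$ fails.

The counterexamples of theorem 1 are signed measures and not probability distributions. For (1.3) this is necessarily so, by theorem 2. Two questions are not settled here. The first is whether (1.2) holds for every admissible pair $(\alpha,R)$ when both blocks have at least three components. The second is the exact range of $\alpha$ in a fixed dimension $n$. Theorem 1 shows that any lower bound for $2\alpha$ which guarantees (1.2) for all $(n\times n)$-correlation matrices must tend to infinity with $n$, but no rate is derived here.
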